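\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\pc}{\mathrm{PC}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\uc}{\mathbb{S}^1}
\newcommand{\Pp}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Limit sets and cycles of cutpoints]
{Limit sets and cycles of cutpoints in locally connected Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every topological polynomial, the limit sets of persistent
cutpoints are exactly the Hausdorff limits of cycles of cutpoints.
We prove this, a closing lemma for cutpoints, and the corresponding
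result for invariant measures.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{s:intro}

The cycles of an interval map say a great deal about its other
orbits. Sharkovskiy \cite{sha64} showed that every recurrent point of
a continuous interval map is a limit of periodic points. For
piecewise-monotone maps Nitecki \cite{nit80} showed the same for every
point of every limit set. These results approximate a limit set one
point at a time. Later work approximates the whole set by a single
cycle. It uses the following notions.

\begin{dfn}[Limit sets and generic points]
Let $f$ be a continuous self-map of a compact metric space. The
\emph{limit set} $\om(x)$ consists of the limits of all convergent
subsequences of $x,f(x),\dots$. The point $x$ is \emph{generic} for a
measure $\mu$ if the averages of the point masses at
$x,\dots,f^{n-1}(x)$ tend to $\mu$. The invariant probability measure
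on a cycle $P$ is denoted by $\mu_P$. Convergence of measures is
weak$^*$ convergence, and convergence of compact sets is in the
Hausdorff metric.
\end{dfn}

\begin{thm}[\cite{bbhs96,blo99}]\label{t:int}
The limit sets of a continuous interval map form a closed family. If
all wandering intervals of the map converge to cycles, then the cycles
are dense in this family.
\end{thm}

For the counterpart concerning measures and generic points see
\cite{blo95}.

We study these questions for \emph{topological polynomials}
$f:J\to J$, defined in Section~\ref{s:prel}. Up to conjugacy they
include all complex polynomials of degree at least two with connected
and locally connected Julia sets, restricted to these sets. The part
of $J$ on which one expects interval-like behavior is the set of
cutpoints.

\begin{dfn}[Persistent cutpoints and cutting cycles]\label{d:cut}
A point $z$ \emph{separates} $u$ from $v$ if $u$ and $v$ lie in
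different components of $J\sm\{z\}$. It \emph{cuts} a set $Y\subset J$
if it separates two points of $Y$. Let $X\subset J$ be an invariant
continuum, that is, $f(X)\subset X$. We call $x$ a \emph{persistent
cutpoint of $X$} if every point of its orbit cuts $X$. A cycle of such
points is a \emph{cutting cycle of $X$}, and $\pc(X)$ is the union of
these cycles.
\end{dfn}

If $X=J$, or if $J$ is a \emph{dendrite} (contains no simple closed
curve), then the points which cut $X$ are its cutpoints in the usual
sense. Our starting point is Blokh's version of Nitecki's theorem.

\begin{thm}[{\cite[Theorem 1.11]{blo12}}]\label{t:blokh}
If $J$ is a dendrite and $x$ is a persistent cutpoint of an invariant
continuum $X\subset J$, then $\om(x)\subset\ol{\pc(X)}$.
\end{thm}

The extension to all locally connected Julia sets is proposed in
\cite{blo12} as a further project. In that generality Blokh,
Oversteegen, Ptacek and Timorin \cite{bopt11} compare the invariant
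continua \emph{spanned} by limit sets and by periodic objects, the
latter including boundaries of Fatou domains. Barwell and Raines
\cite{br15} describe the limit sets of arbitrary points of quadratic
dendritic Julia sets by internal chain transitivity. More recently Gao
\cite{gao26} has constructed horseshoes of cutpoints for general
topological polynomials in order to compute entropy and dimension.

Our main theorem removes the assumption that $J$ is a dendrite,
approximates the whole of $\om(x)$ by a single cycle, and proves the
converse. To our knowledge the last two improvements are new for
dendrites as well.

\begin{thm}\label{t:main}
Let $f:J\to J$ be any topological polynomial, $X\subset J$ an
invariant continuum, $L\subset J$ a non-empty compact set, and $\mu$ a
Borel probability measure on $J$.
\begin{enumerate}
\item There is a persistent cutpoint $x$ of $X$ with $\om(x)=L$ if and
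only if there are cutting cycles $P_k$ of $X$ with $P_k\to L$.
\item There is such a point $x$ which is also generic for $\mu$ if and
only if there are such cycles $P_k$ which also satisfy
$\mu_{P_k}\to\mu$.
\end{enumerate}
\end{thm}

In particular, the inclusion in Theorem~\ref{t:blokh} becomes an
equality.

\begin{cor}\label{c:union}
The limit sets of the persistent cutpoints of $X$ form a compact
family in the Hausdorff metric, and their union equals $\ol{\pc(X)}$.
\end{cor}

Persistence is needed even for recurrent cutpoints. The quadratic
polynomial with a fixed Siegel disk of golden mean rotation number has
a locally connected Julia set \cite{pet96}. Its critical point is a
recurrent cutpoint, and it has no periodic cutpoints \cite{zak00}.

One direction of Theorem~\ref{t:main} comes from a closing lemma. Fix
a metric $\rho$ on $J$.

\begin{thm}\label{t:close}
Let $x$ be a persistent cutpoint of an invariant continuum
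$X\subset J$. For all $\e>0$ and $M$ there is $m\ge M$ with the
following property. For infinitely many $N$ there is a point
$z\in\pc(X)$ such that $f^{2N}(z)=z$ and
\[
\rho\bigl(f^{jN+k}(z),f^{m+k}(x)\bigr)\le\e
\qquad(j\ge0,\ 0\le k<N).
\]
\end{thm}

Since $f$ is a factor of an expanding circle map, it is easy to find
\emph{some} periodic point with this tracing property. The issue is to
make it a cutpoint. Our last result strengthens
\cite[Corollary 1.12]{blo12}, which gives its first assertion for
dendrites.

\begin{cor}\label{c:meas}
Let $\mu$ be an invariant probability measure of a topological
polynomial. Then $\mu$-almost every cutpoint of $J$ lies in
$\ol{\pc(J)}$. If $\mu$ is ergodic and the set of cutpoints has
positive measure, then there are cycles of cutpoints $P_k$ with
$\mu_{P_k}\to\mu$ and $P_k\to\supp\mu$.
\end{cor}

\section{Preliminaries}\label{s:prel}

This section fixes the notation and develops substitutes for the
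interval tools that we need. All arcs are non-degenerate, and
$B(y,\e)$ is the closed ball in $J$. Without further mention we use
that connected open subsets of a locally connected continuum are
arcwise connected.

\subsection{Laminations}

Let $\uc=\mathbb R/\mathbb Z$ and $\si(t)=dt$, where $d\ge2$. We write
$(s,t)$ for the positively oriented open circle arc from $s$ to $t$,
with $(s,s)=\uc\sm\{s\}$. The \emph{holes} of a closed subset of $\uc$
are the components of its complement. Laminations go back to Thurston
\cite{thu85}; we use them in the form of \cite{bl02,blo12}.

\begin{dfn}[Invariant laminations and topological polynomials]
An \emph{invariant lamination} is a closed equivalence relation $\sim$
on $\uc$ such that:
\begin{enumerate}
\item its classes are finite and have pairwise disjoint convex hulls
in the disk;
\item for each class $A$ the set $\si(A)$ is a class, and $\si|_A$
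extends to an orientation preserving covering of $\uc$ under which $A$
is the full preimage of $\si(A)$.
\end{enumerate}
Let $p:\uc\to J=\uc/\!\sim$ be the quotient map. The map $f:J\to J$
with $f\circ p=p\circ\si$ is a \emph{topological polynomial}. The
points of $A_y=p^{-1}(y)$ are the \emph{angles} of $y$, and $y$ is
\emph{critical} if $\si|_{A_y}$ is not injective.
\end{dfn}

By (2), all points of $A_{f(y)}$ have equally many preimages in $A_y$.
Also, if $(s,t)$ is a hole of $A_y$, then $(\si(s),\si(t))$ is a hole
of $A_{f(y)}$; we call it the \emph{image hole}.

The following facts are standard (see \cite{bl02,bopt11}). The map $f$
is finite-to-one and has finitely many critical points, and its
iterates are topological polynomials. The components of $J\sm\{y\}$
are the sets $p(H)$, where $H$ is a hole of $A_y$. Thus $y$ is a
cutpoint of $J$ exactly when it has at least two angles, and preimages
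of cutpoints are cutpoints. A periodic point is not critical and its
angles are periodic, so only countably many points have finite orbits.

The space $J$ is a locally connected continuum which embeds in the
plane as the boundary of its unbounded complementary domain. Hence it
contains no $\theta$-curve, which means:
\begin{equation}\tag{$\Theta$}
\text{an arc with both endpoints on a simple closed curve lies on that
curve.}
\end{equation}

\begin{lem}\label{l:local}
The following facts hold.
\begin{enumerate}
\item There is $\e_0>0$ such that any two distinct points $u,v$ with
$f(u)=f(v)$ and $\rho(u,v)\le\e_0$ are separated by a critical point.
\item If a non-critical point $z$ cuts a connected set $Y$, then
$f(z)$ cuts $f(Y)$. In particular, a periodic point which cuts an
invariant continuum $X$ belongs to $\pc(X)$.
\item Let $f^q(z)=z$ and
$\tau(y)=\max_{t\in A_y}\operatorname{dist}(t,A_z)$. The sets
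$V_\eta=\{\tau<\eta\}$ form a basis of open neighborhoods of $z$, and
$\tau\circ f^q=d^q\tau$ on some $V_{\eta_0}$. Consequently, a
convergent $f^q$-orbit is eventually constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise there are counterexamples $u_i,v_i$ tending to one point
$y$. Passing to a subsequence, choose angles $s_i$ of $u_i$ and
$s_i+j/d$ of $v_i$, where $0<j<d$ is fixed and $s_i\to s$. Then
$s,s+j/d\in A_y$, so $y$ is critical. As $u_i\ne v_i$, we have
$s_i\ne s$. For large $i$ the two chosen angles lie just after, or just
before, two distinct points of $A_y$. So they lie in different holes,
and $y$ separates $u_i$ from $v_i$.

(2) The set $Y$ meets $p(H)$ and $p(H')$ for two holes $H\ne H'$ of
$A_z$. Being connected, it does so arbitrarily close to $z$. Angles in
a hole which are close to its ends map into the image hole, and the
image holes of $H$ and $H'$ are distinct.

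(3) This holds because $p$ is a closed map, $A_z$ is finite and
$\si^q$-invariant, and $\si^q$ multiplies small distances by $d^q$.
\end{proof}

\begin{dfn}[Segments and strips]
For $a\ne b$ in $J$, the \emph{segment} $[a,b]$ consists of $a$, $b$
and all points separating them. Let $W_a(b)$ be the component of
$J\sm\{a\}$ containing $b$; its closure is $W_a(b)\cup\{a\}$. The
\emph{strip} between $a$ and $b$ is
$\Sigma[a,b]=\ol{W_a(b)}\cap\ol{W_b(a)}$.
\end{dfn}

A segment need not be connected. It lies in every connected set
containing $a$ and $b$, and it is closed because $J$ is locally
connected. We order it from $a$ to $b$ along an arc joining these
points. The order does not depend on the arc, since for $u<v$ in
$[a,b]$ the points strictly between $u$ and $v$ are exactly those
separating $u$ from $v$. Note that a point which cuts a subarc of an
arc $\ga$ separates the endpoints of $\ga$. Note also that a point
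outside $\Sigma[a,b]$ is separated from $b$ by $a$, or from $a$ by $b$.

The next notion is a version of convergence from one side in
\cite{blo12}.

\begin{dfn}[Convergence through a hole]
Let $H=(s,t)$ be a hole of $A_b$. Points $y_i$ \emph{converge to $b$
through $H$} if $y_i$ has angles $s+\alpha_i$ and $t-\beta_i$, where
$\alpha_i,\beta_i>0$ tend to $0$. The convergence is \emph{monotone}
if $y_{i+1}$ separates $y_i$ from $b$ for all $i$.
\end{dfn}

\begin{lem}\label{l:side}
The following facts hold.
\begin{enumerate}
\item Let $y_i\to b$ through $H$. Then $f(y_i)\to f(b)$ through the
image hole, each point of $p(H)$ is separated from $b$ by all but
finitely many $y_i$, and $\diam\Sigma[y_i,b]\to0$. In particular, some
subsequence is monotone.
\item If, moreover, $\si^q$ fixes the ends of $H$, then $y_i$
separates $b$ from $f^q(y_i)$ for all large $i$.
\item If $y_i\to b$ and all $y_i$ separate $b$ from a point $w$, then
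$y_i\to b$ through the hole containing $A_w$.
\item If pairwise distinct points $y_i$ have angles $s_i\to s$ and
$t_i\to t\ne s$, then a subsequence converges, by means of these
angles, to $p(s)$ through $(s,t)$ or through $(t,s)$.
\item If a persistent cutpoint of $J$ has an infinite orbit, then some
sequence in this orbit converges through a hole. Hence some point of
the orbit separates two others.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $s_i=s+\alpha_i$ and $t_i=t-\beta_i$. The first claim is clear.
For large $i$ the point $y_i$ separates $b$ from every other point
with an angle in $(s_i,t_i)$. These arcs exhaust $H$, and
$\Sigma[y_i,b]$ lies in the $p$-image of the closure of
$(s,s_i)\cup(t_i,t)$.

(2) For large $i$ we have $\si^q(s_i)\in(s_i,t_i)$, and
$f^q(y_i)\ne y_i$ by Lemma~\ref{l:local}(3).

(3) Let $(s,t)$ be this hole and let $\theta\in A_w$. Then $y_i$ has
angles in both $(s,\theta)$ and $(\theta,t)$, and they can accumulate
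only on $A_b$.

(4) We have $s\sim t$. For large $i$ the class $A_{y_i}$ lies in one
hole of the class of $s$, and this hole must have both $s$ and $t$ as
its ends.

(5) The number of angles along the orbit stabilizes at a value at
least $2$. So there are two angles of the point whose images never
coincide. Since $\si$ multiplies distances up to $1/(2d)$ by $d$,
\begin{equation}\label{e:long}
\begin{gathered}
\text{if $\si^n(s)\ne\si^n(t)$ for all $n$, then}\\
\text{$\operatorname{dist}(\si^n(s),\si^n(t))>1/(2d)$ for infinitely
many $n$.}
\end{gathered}
\end{equation}
Now apply (4) and (1).
\end{proof}

\subsection{Existence of periodic cutpoints}

Segments have the following intermediate value property.

\begin{lem}\label{l:ivt}
Let $g=f^n$ with $n\ge1$.
\begin{enumerate}
\item If $w$ separates $g(u)$ from $g(v)$, then some point of
$g^{-1}(w)$ separates $u$ from $v$.
\item If $g(u)\ne g(v)$, there is an increasing map
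$\phi:[g(u),g(v)]\to[u,v]$ with $g\circ\phi=\mathrm{id}$.
\item If $U$ is a segment and $\phi:U\to U$ is increasing or
decreasing with $g\circ\phi=\mathrm{id}$, then there is a point $z$
such that $g^2(z)=z$ and $z,g(z)\in\phi(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $g=f$. Take $s\in A_u$ and $t\in A_v$. If no
preimage of $w$ separates $u$ from $v$, then each class mapping to
$A_w$ lies in $(s,t)$ or in $(t,s)$. Hence all points of $A_w$ have
equally many $\si$-preimages in $(s,t)$. However, $A_w$ meets both
$(\si(s),\si(t))$ and $(\si(t),\si(s))$, and a point of the first arc
has one more preimage in $(s,t)$ than a point of the second.

(2) Let $\phi(w)$ be the first preimage of $w$ in $[u,v]$; it exists
by (1). If $w<w'$, then (1) also gives a preimage of $w$ in
$[u,\phi(w')]$. So $\phi(w)<\phi(w')$.

(3) The increasing map $\phi^2$ fixes
$z=\sup\{w\in U:w\le\phi^2(w)\}$. Then $g(z)=\phi(z)$ and $g^2(z)=z$.
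\end{proof}

The next lemma is related to the fixed point theorems of
\cite{bfmot10}. Those theorems allow an invariant Fatou domain as an
outcome, whereas we need a cutpoint. The argument with long holes near
the end is a familiar one for edges of gaps (see \cite{bopt11}).

\begin{lem}\label{l:fix}
Let $Y\subset J$ be connected with $f^q(Y)\subset Y$ for some $q\ge1$.
If $Y$ contains a persistent cutpoint of $J$ with an infinite orbit,
then some periodic point cuts $Y$.
\end{lem}

\begin{proof}
A set and its closure are cut by the same points, so we may assume
that $Y$ is closed. We may also assume that $q=1$. Suppose that no
periodic point cuts $Y$. Let $\Pp$ be the set of persistent cutpoints
of $J$ which have infinite orbits and cut $Y$. It is non-empty by
Lemma~\ref{l:side}(5). Put
\[
D_w=\ol{W_w(f(w))}\quad(w\in\Pp),\qquad
Z=Y\cap\bigcap_{w\in\Pp}D_w .
\]
No point of $\Pp$ cuts $Z$.

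\emph{The set $Z$ is non-empty.} If $D_u\cap D_v=\emptyset$, then both
$u$ and $v$ separate $f(u)$ from $f(v)$, so
$[u,v]\subset[f(u),f(v)]$. Lemma~\ref{l:ivt} gives a periodic point in
$[u,v]$. It differs from $u$ and $v$, so it cuts $Y$, a contradiction.
Thus the sets $D_w$ meet pairwise. If $v\notin D_u$, then the connected
set $D_u$ misses $v$ and meets $D_v$, so $D_u\subsetneq D_v$. Hence, if
$D_v$ is minimal in a finite family of these sets, then $v$ belongs to
all of them. Compactness gives $Z\ne\emptyset$.

\emph{The set $Z$ is invariant and misses $\Pp$.} Suppose that
$y\in Z$ and $f(y)\notin D_w$. Then $w$ separates $f(y)$ from $f(w)$,
so a preimage $w'$ of $w$ separates $y$ from $w$. Thus $w'\in\Pp$ and
$y\notin D_{w'}$, which is impossible. So $f(Z)\subset Z$. If $Z$
contained a point of $\Pp$, then by Lemma~\ref{l:side}(5) some image
of it would cut $Z$. This image would belong to $\Pp$, which is
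impossible as well.

Take $y\in Z$ and $w\in\Pp$, and let $r$ be the infimum of
$\Pp\cap[y,w]$ in $[y,w]$. No point of $\Pp$ separates $y$ from $r$,
so $r\in Z$. Hence $r\notin\Pp$, and by Lemma~\ref{l:side}(3) some
points $w_i\in\Pp$ converge to $r$ through a hole $H_0$. Let
$H_1,H_2,\dots$ be its successive image holes. For each $k$ the points
$f^k(w_i)\in Y$ converge to $f^k(r)\in Z$ through $H_k$. So $Y$ meets
$p(H_k)$, and Lemma~\ref{l:side}(1) shows that $f^k(w_i)\in\Pp$ for
large $i$. These points do not cut $Z$, so by the same lemma $Z$
misses $p(H_k)$. Therefore every $H_k$ is a hole of $p^{-1}(Z)$.

If $Z\ne\{r\}$, then every $f^k(r)$ cuts $Y$, so the ends of every
$H_k$ are distinct. By \eqref{e:long}, $H_k$ is longer than $1/(2d)$
for infinitely many $k$. As $p^{-1}(Z)$ has only finitely many such
holes, some $f^k(r)$ is periodic, a contradiction.

If $Z=\{r\}$, then $r$ is fixed and so does not cut $Y$. Hence
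$H_1=H_0$. By Lemma~\ref{l:side}(2), $r\notin D_{w_i}$ for large $i$,
again a contradiction.
\end{proof}

\subsection{Images of continua}

We use the following theorem of Blokh and Levin.

\begin{thm}[\cite{bl02}]\label{t:nowand}
For every non-degenerate continuum $K\subset J$ there are $m\ge0$ and
$q\ge1$ with $f^m(K)\cap f^{m+q}(K)\ne\emptyset$.
\end{thm}

The second claim of the next lemma is a form of backward stability.
That backward stability follows from the absence of wandering continua
is due to Blokh and Oversteegen \cite{bo04}. We give a proof in our
setting.

\begin{lem}\label{l:delta}
Every subcontinuum of $J$ is arcwise connected. For each $\e>0$ there
is $\delta(\e)>0$ such that $\diam f^n(K)\ge\delta(\e)$ for all
$n\ge0$ and all continua $K\subset J$ with $\diam K\ge\e$.
\end{lem}

\begin{proof}
Let $u\ne v$. We claim that there are arcs $\alpha,\beta$ such that
every continuum containing $u$ and $v$ contains one of them. If only
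one arc joins $u$ to $v$, then all its interior points separate $u$
from $v$, and it serves as both $\alpha$ and $\beta$. Otherwise there
are a simple closed curve $\Gamma$ and distinct points
$u',v'\in\Gamma$ joined to $u,v$ by paths which meet $\Gamma$ only at
$u',v'$, respectively. Let $\alpha,\beta$ be the arcs of $\Gamma$ from
$u'$ to $v'$. If a continuum containing $u$ and $v$ missed an interior
point of each, then so would some arc from $u'$ to $v'$, contrary to
($\Theta$).

Now let $K_i$ be continua of diameter at least $\e$. Passing to a
subsequence, choose $u_i,v_i\in K_i$ with $u_i\to u$ and
$v_i\to v\ne u$. Join $u_i$ to $u$ and $v_i$ to $v$ by continua whose
diameters tend to $0$. The claim then shows that \emph{infinitely many
$K_i$ contain a common arc}. In particular, no non-degenerate
continuum in $J$ is a limit of continua disjoint from it. By
\cite[Theorem 10.4]{nad92} this implies that all subcontinua of $J$
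are locally connected, and hence arcwise connected.

If $\delta(\e)$ does not exist, we obtain an arc $K$ and times
$n_i\to\infty$ with $f^{n_i}(K)\to\{z\}$ for some $z$. Take $m,q$ from
Theorem~\ref{t:nowand}. Then $f^n(K)$ meets $f^{n+q}(K)$ for all
$n\ge m$, so $f^q(z)=z$. We may assume that the $n_i$ exceed $m$ and
are congruent modulo $q$. In the notation of Lemma~\ref{l:local}(3),
let $\ol{V_\eta}\subset V_{\eta_0}$. If $n\ge m$ and
$f^{n+q}(K)\subset V_\eta$, then $f^n(K)\cap V_{\eta_0}$ is non-empty
and lies in $V_\eta$. By connectedness $f^n(K)\subset V_\eta$.
Descending from a large $n_i$ we get $f^{n_1}(K)\subset V_\eta$. As
$\eta$ can be arbitrarily small, $f^{n_1}(K)$ is a point, although $f$
is finite-to-one.
\end{proof}

\section{Main results}\label{s:main}

Fix an invariant continuum $X\subset J$ and write $x_n=f^n(x)$. Our
first lemma finds a place at which the orbit of a cutpoint can be
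closed up.

\begin{lem}\label{l:place}
Let $x$ be a persistent cutpoint of $J$ with an infinite orbit. Then
there are points $y_1,y_2,\dots$ of the orbit which converge
monotonically to a point $b$ through a hole, and such that one of the
following holds:
\begin{enumerate}
\item[(a)] $b$ is not a cutpoint of $J$;
\item[(b)] each segment $[y_j,y_{j+1}]$ contains infinitely many
points of the orbit.
\end{enumerate}
\end{lem}

\begin{proof}
Call a hole of a class \emph{visited} if a sequence of points of the
orbit converges through it. By Lemma~\ref{l:side}, visited holes exist
and their image holes are visited. A visited hole of the form $(s,s)$
gives (a). So assume that all visited holes have distinct ends.

Let $\Omega$ be the set of pairs of distinct angles which are limits
of pairs in $A_{x_{n_i}}$ with $n_i\to\infty$. It contains the pair of
ends of every visited hole. We claim that some sequence of distinct
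elements of $\Omega$ converges to a pair of distinct angles.

Take a visited hole. If its successive image holes are all different,
the claim follows from \eqref{e:long}. Otherwise some $\si^q$ fixes
the ends of a visited hole $(s,t)$. Consider the angles $s+\alpha_i$
and $t-\beta_i$ of orbit points converging through it. Given a small
$\eta>0$, apply to the $i$-th pair, for large $i$, a power of $\si^q$
which brings $\max(\alpha_i,\beta_i)$ between $\eta$ and $d^q\eta$. A
limit of the resulting pairs belongs to $\Omega$, differs from
$\{s,t\}$, and is within $d^q\eta$ of it. This proves the claim.

Classes are finite, so Lemma~\ref{l:side}(4) applies. It gives a hole
$(s,t)$ of a class $A_b$ and pairs $\{s_j,t_j\}\in\Omega$ inside this
hole, with $s_j<t_j$, such that $s_j$ strictly decreases to $s$ and
$t_j$ strictly increases to $t$. Approximating $\{s_{2j},t_{2j}\}$,
choose an orbit point $y_j$ with angles in $(s_{2j+1},s_{2j-1})$ and
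in $(t_{2j-1},t_{2j+1})$. Then $y_j\to b$ through $(s,t)$. Let $j<j'$.
Any orbit point other than $y_j,y_{j'}$ which has two angles close
enough to $s_{2j+1},t_{2j+1}$ separates $y_j$ from $y_{j'}$, and there
are infinitely many such points. A monotone subsequence of $(y_j)$
therefore satisfies (b).
\end{proof}

Fix $x\in X$ and $\e>0$. For segments $U,V$ and times $m<n$, write
$(U,m)\Rightarrow(V,n)$ if there is an increasing or decreasing map
$\phi:V\to U$ such that
\[
f^{n-m}\circ\phi=\mathrm{id},\qquad
f^k(\phi(V))\subset B(x_{m+k},\e)\quad(0\le k<n-m).
\]
This relation is transitive. Call a time $m$ \emph{stable} if there is
an arc $C\subset X$ containing $x_m$ such that
$f^k(C)\subset B(x_{m+k},\e)$ for all $k\ge0$.

\begin{lem}\label{l:cover}
Let $a,b\in X$ be distinct points with $\diam\Sigma[a,b]<\delta(\e)$.
Let $U\subset[a,b]$ be a segment with an endpoint $x_m$, where $m$ is
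not stable. Then for all sufficiently large $n$ such that $x_n$
separates $a$ from $b$,
\[
(U,m)\Rightarrow([a,x_n],n)\qquad\text{or}\qquad
(U,m)\Rightarrow([x_n,b],n).
\]
If $b$ is not a cutpoint of $J$, then the first alternative holds.
\end{lem}

\begin{proof}
Let $\ga\subset X$ be an arc from $x_m$ to the other endpoint of $U$.
Let $K$ be the largest initial subarc of $\ga$ such that
$f^k(K)\subset B(x_{m+k},\e)$ for $0\le k\le n-m$. Since $m$ is not
stable, $K\ne\ga$ for large $n$. Then one of these images has diameter
at least $\e$, and so $\diam f^{n-m}(K)\ge\delta(\e)$. Choose $v\in K$
with $w=f^{n-m}(v)\notin\Sigma[a,b]$. Either $a$ or $b$ separates $w$
from $x_n$, and it is $a$ if $b$ is not a cutpoint. Accordingly,
$[x_n,w]\sm\{w\}$ contains $V=[a,x_n]$ or $V=[x_n,b]$.

Restrict to $V$ the map $\phi:[x_n,w]\to[x_m,v]$ of
Lemma~\ref{l:ivt}(2). Each of its values on $V$ equals $x_m$ or cuts
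$K$, and hence lies in $K\cap U$. The orders on $[x_m,v]$ and on $U$
are both induced by $\ga$, so $\phi|_V$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:close}]
If the orbit of $x$ is finite, take $z=x_m$ with $m$ large. So assume
that it is infinite.

Suppose first that some $m_0\ge M$ is stable, with arc $C$. By
Theorem~\ref{t:nowand} there are $i,q$ such that
$Y=\bigcup_{j\ge0}f^{i+jq}(C)\subset X$ is connected. By
Lemma~\ref{l:fix} some periodic point $z$ cuts $Y$. Then
$z\in\pc(X)$, and $z\in f^l(C)$ for some $l$. With $m=m_0+l$ we have
$\rho(f^k(z),x_{m+k})\le\e$ for all $k\ge0$. Any multiple of the period
of $z$ can serve as $N$.

Now suppose that no time $m\ge M$ is stable. Take $y_j=x_{m_j}$ and
$b$ from Lemma~\ref{l:place}. After dropping initial terms, all $m_j$
are at least $M$, and $a=y_1$ satisfies
$\diam\Sigma[a,b]<\delta(\e)$. It suffices to find a time $m\ge M$ and
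a segment $U\subset[a,b]\sm\{a,b\}$ such that, for infinitely many
$n$,
\begin{equation}\label{e:loop}
(U,m)\Rightarrow(V,n)\quad\text{for some segment }V\supset U.
\end{equation}
Indeed, put $N=n-m$. Lemma~\ref{l:ivt}(3) gives a point $z$ with
$f^{2N}(z)=z$ such that both $z$ and $f^N(z)$ follow
$x_m,\dots,x_{n-1}$ within $\e$. As $z$ separates $a$ from $b$, it
lies in $\pc(X)$.

Put $U'=[y_2,y_3]$ and $U''=[y_4,y_5]$. In case (a),
Lemma~\ref{l:cover} gives $(U',m_2)\Rightarrow([a,y_j],m_j)$ for all
large $j$, and we are done.

In case (b), take a large $j>5$ and apply Lemma~\ref{l:cover} with
$n=m_j$ to $(U',m_2)$ and to $(U'',m_4)$. If the first alternative
holds for one of them, then so does \eqref{e:loop}. Otherwise
\[
(U',m_2)\Rightarrow([y_j,b],m_j)\quad\text{and}\quad
(U'',m_4)\Rightarrow([y_j,b],m_j).
\]
Apply Lemma~\ref{l:cover} once more, to $([y_j,b],m_j)$ and a large
$n>m_j$ with $x_n\in[y_3,y_4]$. We have $[a,x_n]\supset U'$ and
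$[x_n,b]\supset U''$. By transitivity, either alternative gives
\eqref{e:loop} for one of $(U',m_2)$ and $(U'',m_4)$. Since $j$ can be
arbitrarily large, one of these two satisfies \eqref{e:loop} for
infinitely many $n$.
\end{proof}

For the converse direction of Theorem~\ref{t:main} we have to pass
from one cycle to another along orbits of cutpoints. We do this by
following an arc attached to a periodic point until it grows or meets
a critical point.

\begin{lem}\label{l:grow}
If an arc $K\subset J$ has a periodic endpoint $z$, then some $f^n(K)$
contains a critical point or has diameter greater than $\e_0$.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{l:local}(1) all iterates of $f$ are
injective on $K$. Choose $q$ such that $\si^q$ fixes the angles of
$z$, and put $g=f^q$. Then all the sets $g^n(K)\sm\{z\}$ lie in the
same component $W$ of $J\sm\{z\}$.

Assume that the points cutting $K$ accumulate at $z$. By
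Lemma~\ref{l:side}(2),(3), one of them, $w$, separates $z$ from $g(w)$.
Let $K'$ be the subarc of $K$ from $z$ to $w$. Then $w$ cuts $g(K')$.
By Lemma~\ref{l:local}(2), $g^n(w)$ cuts $g^{n+1}(K')$, and so it
separates $z$ from $g^{n+1}(w)$. The holes of $A_{g^n(w)}$ which
contain $A_z$ therefore increase strictly with $n$. Their ends
converge, so $g^n(w)$ converges without being eventually constant.
This contradicts Lemma~\ref{l:local}(3).

Hence, after shortening $K$, no point cuts $K$. By
Lemma~\ref{l:ivt}(1) no point cuts $g^n(K)$. Two points of a locally
connected continuum which are not separated by any point lie on a
simple closed curve \cite[Chapter IV]{why42}. By ($\Theta$), then,
$g^n(K)$ lies on a simple closed curve $\Gamma_n\subset W\cup\{z\}$.
If $\Gamma_n\cap\Gamma_0=\{z\}$, we can go from $z$ along $\Gamma_n$
and then inside $W$ to $\Gamma_0$, obtaining an arc which violates
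($\Theta$). So the two curves share at least two points, and
$\Gamma_n=\Gamma_0$ by ($\Theta$).

Two of the arcs $K,g(K),g^2(K)$ leave $z$ in the same direction along
$\Gamma_0$. Write them as $K'$ and $h(K')$, where $h=g$ or $h=g^2$.
For $w\in K'\sm\{z\}$ let $\alpha$ be the subarc of $K'$ from $z$ to
$w$. One of $\alpha,h(\alpha)$ contains the other. So the arcs
$h^n(\alpha)\subset\Gamma_0$ increase or decrease, and their endpoints
$h^n(w)$ converge. By Lemma~\ref{l:local}(3) every point of $K'$ has a
finite orbit, which is impossible as $K'$ is uncountable.
\end{proof}

In the next lemma we sort the critical orbits according to whether
they enter a one-sided neighborhood of a point. This device comes from
\cite[Lemma 3.3]{blo12}. Here a critical orbit which does enter is
used to carry an arc from one cycle to a later one.

\begin{lem}\label{l:pass}
Let cycles $P_k$ converge to $L$, and let points $z_k\in P_k$ converge
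monotonically to a point $b$ through a hole. Put $I_k=[z_k,z_{k+1}]$.
For every $\e>0$ and every sufficiently large $k$ there are $k'>k$ and
$r\ge0$ such that the following holds for infinitely many $T$. Every
point of $I_{k'}$ equals $f^{T+r}(u)$ for some $u\in I_k$ satisfying
\begin{equation}\label{e:block}
\begin{aligned}
\rho(f^h(u),f^h(z_k))&\le\e &&(0\le h\le T),\\
\rho(f^h(u),L)&\le\e &&(T<h\le T+r).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The set $L$ is invariant. Decreasing $\e$, assume that $2\e\le\e_0$
and that all critical points within $2\e$ of $L$ belong to $L$. The
strips $\Sigma_k=\Sigma[z_k,b]$ decrease and their diameters tend to
$0$. There are finitely many critical points, so for all large $k$:
\begin{enumerate}
\item[(i)] $P_k$ lies within $\e$ of $L$, and
$\diam\Sigma_k<\delta(\e)$;
\item[(ii)] a critical orbit which meets $\Sigma_k\sm\{b\}$ meets
$\Sigma_j\sm\{b\}$ for every $j$.
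\end{enumerate}
Fix such a $k$ and an arc $\ga$ from $z=z_k$ to $z_{k+1}$. By
Lemma~\ref{l:ivt}(1), for every subarc $K\subset\ga$,
\begin{equation}\label{e:pull}
\text{a point cutting $f^n(K)$ has an $f^n$-preimage in $K\cap I_k$.}
\end{equation}

Say that $v\in\ga$ \emph{stops at time $i$} if $f^i(v)$ is critical or
$\rho(f^i(v),f^i(z))\ge\e$. The points which stop at a given time form
a closed set not containing $z$. By Lemma~\ref{l:grow} every initial
subarc of $\ga$ contains a point which stops. Hence for large $n$
there is a first point $v_n$ of $\ga$ which stops at some time
$i_n\le n$. Moreover $v_n\to z$, and therefore $i_n\to\infty$.

Let $K_n$ be the subarc from $z$ to $v_n$. For $i\le n$ we have
$f^i(K_n)\subset B(f^i(z),\e)$, and $f^i(K_n\sm\{v_n\})$ contains no
critical point. By induction and Lemma~\ref{l:local}(1), $f^n$ is
injective on $K_n$. From now on consider only those $n$ for which
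$\si^n$ fixes the angles of $z$. Then $f^n(K_n)$ is an arc which
starts at $z$ and lies in $\ol{W_z(b)}$.

If $b\in f^n(K_n)$ for infinitely many of these $n$, then for them all
points of $I_{k+1}$ cut $f^n(K_n)$. By \eqref{e:pull} we can take
$k'=k+1$, $r=0$ and $T=n$.

Otherwise $f^n(K_n)\subset\Sigma_k\sm\{b\}$ for large $n$. By (i) and
Lemma~\ref{l:delta} we get $\diam f^{i_n}(K_n)<\e$, so $f^{i_n}(v_n)$
is critical. Restrict to infinitely many $n$ for which it is the same
critical point $c$. Then $c$ is within $2\e$ of $L$, so $c\in L$. Also,
the orbit of $c$ contains $f^n(v_n)\in\Sigma_k\sm\{b\}$.

We now make four choices which do not depend on $n$. Put
$\kappa=\min\{\e,\rho(c,P_k)\}$, which is positive. Choose $j>k$ with
$\diam\Sigma_j<\delta(\kappa)$. By (ii), choose $r$ with
$y=f^r(c)\in\Sigma_{j+3}\sm\{b\}$. By Lemma~\ref{l:side}(1), choose
$l>j$ such that $z_l$ separates $y$ from $b$.

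Let $K'_n$ be the largest subarc of $K_n$ with endpoint $v_n$ such that
\[
f^{i_n+h}(K'_n)\subset B(f^h(c),\e)\qquad(0\le h\le r).
\]
All points of $K'_n$ satisfy \eqref{e:block} with $T=i_n$. If
$K'_n\ne K_n$, one of the displayed images has diameter at least $\e$.
If $K'_n=K_n$, then $f^{i_n}(K'_n)$ joins $c$ to $P_k$ and so has
diameter at least $\kappa$. In both cases the continuum
$E_n=f^{i_n+r}(K'_n)$ has diameter at least $\delta(\kappa)$. It
contains $y$ and is not contained in $\Sigma_j$, so it contains $z_j$
or $b$.

Every point of $I_{j+1}$ separates $z_j$ from $y$, and every point of
$I_l$ separates $y$ from $b$. Hence for $k'=j+1$ or for $k'=l$ there
are infinitely many $n$ such that all points of $I_{k'}$ cut $E_n$.
Since $i_n\to\infty$, the lemma follows from \eqref{e:pull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $x$ be a persistent cutpoint of $X$ with $\om(x)=L$, and let
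$\e>0$. Choose $M$ such that $\rho(x_n,L)\le\e$ for $n\ge M$, and take
$m$ from Theorem~\ref{t:close}. For large $N$ the set
$\{x_m,\dots,x_{m+N-1}\}$ is within Hausdorff distance $\e$ of $L$.
The cycle $P$ of the corresponding point $z$ is then within $2\e$ of
$L$. The integral of a continuous function with respect to $\mu_P$ is
its average over $z,\dots,f^{2N-1}(z)$. This differs from its average
over $x_m,\dots,x_{m+N-1}$ by at most its modulus of continuity at
$\e$. If $x$ is generic for $\mu$, the latter average tends to the
integral with respect to $\mu$ as $N\to\infty$. Letting $\e\to0$, with
$N$ large enough each time, we get necessity in (1) and (2).

Conversely, let cutting cycles $P_k$ of $X$ converge to $L$. If one
cycle occurs infinitely often, take $x$ in that cycle. Otherwise we
may assume that the cycles are pairwise distinct. By \eqref{e:long}
each $P_k$ contains a point $z_k$ with two angles more than $1/(2d)$
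apart. By Lemma~\ref{l:side}, after passing to a subsequence the
points $z_k$ converge monotonically to a point $b\in X$ through a hole.

It remains to concatenate orbit pieces in the usual way. For large $k$
Lemma~\ref{l:pass} applies with $\e=\e(k)$, where $\e(k)\to0$ slowly
enough. Start with a large $k_1\ge2$. Let $k_{i+1}$ and $r_i$ be the
numbers $k'$ and $r$ which the lemma gives for $k=k_i$, and let $q_i$
be the period of $P_{k_i}$. Once all these are fixed, choose for each
$i$ a value $T_i$ of $T$ allowed by the lemma such that
\begin{equation}\label{e:time}
T_i\ge i\sum_{h=1}^{i+1}(q_h+r_h).
\end{equation}
Let $F_i$ be the compact set of points of $I_{k_i}$ which satisfy
\eqref{e:block} with these data. Then
$f^{T_i+r_i}(F_i)\supset I_{k_{i+1}}\supset F_{i+1}$. By compactness
there is a point $x$ with $x_{N_i}\in F_i$ for all $i$, where
$N_i=\sum_{h<i}(T_h+r_h)$.

Call $x_{N_i},\dots,x_{N_{i+1}-1}$ the $i$-th block. Since
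$T_i\ge q_i$, it follows from \eqref{e:block} that the blocks converge
to $L$ as sets. Thus $\om(x)=L$. Each $x_{N_i}$ separates $z_1$ from
$b$, and so cuts $X$. There are finitely many critical points and none
is periodic, so the orbit of $x$ eventually avoids them. By
Lemma~\ref{l:local}(2), $x_{N_i}$ is a persistent cutpoint of $X$ for
large $i$. This proves (1).

Assume in addition that $\mu_{P_k}\to\mu$. Divide the first $T_i$
terms of the $i$-th block into consecutive groups of $q_i$ terms and a
remainder of fewer than $q_i$ terms. By \eqref{e:block}, the average
of a continuous function over a group in the $i$-th block tends to its
$\mu$-integral as $i\to\infty$, uniformly over the groups. If
$N_{i+1}\le n<N_{i+2}$, then the sequence $x_0,\dots,x_{n-1}$ consists
of complete groups and at most $\sum_{h\le i+1}(q_h+r_h)$ other terms.
By \eqref{e:time} this number is at most $n/i$. Hence $x$ and all its
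images are generic for $\mu$. This proves (2).
\end{proof}

We can now deduce Corollary~\ref{c:union}. By Theorem~\ref{t:main}(1)
the family of limit sets in question is the closure of the family of
cutting cycles. So it is compact, and its union lies in $\ol{\pc(X)}$.
Conversely, if points $z_k\in\pc(X)$ tend to $y$, then a subsequence
of their cycles converges to a member of the family which contains $y$.

Finally we prove Corollary~\ref{c:meas}. The set of cutpoints of $J$
is Borel, being the union of the closed sets
$\{y:\diam A_y\ge1/n\}$. Since preimages of cutpoints are cutpoints, a
point whose orbit visits this set infinitely often is a persistent
cutpoint of $J$. By the Poincar\'e Recurrence Theorem, almost every
cutpoint is therefore both persistent and recurrent. By
Corollary~\ref{c:union} it lies in $\ol{\pc(J)}$. Now let $\mu$ be
ergodic and let the cutpoints have positive measure. By the Birkhoff
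Ergodic Theorem, almost every $x$ is generic for $\mu$, satisfies
$\om(x)=\supp\mu$, and visits the set of cutpoints infinitely often.
Theorem~\ref{t:main}(2) applied to such a point gives the required
cycles.

\end{document}
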